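\documentclass[11pt, letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsthm, amsmath, amssymb}
\usepackage[linesnumbered,ruled]{algorithm2e}
\usepackage{thm-restate}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prb}{\mathbb{P}}
\newcommand{\TV}{d_{\mathrm{TV}}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\cost}{\mathrm{cost}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}

\title{A Polynomial Barrier for Adversarially-Robust\\ Gossip Computation of the Mode}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent This paper shows that an adversary can slow down gossip aggregation exponentially, even when it is far too weak to change the correct answer.

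Haeupler, Kaufmann, Ravi and Schaller introduced a gossip model in which the messages of a $\beta$ fraction of the $n$ nodes are corrupted in each round. They computed an $\varepsilon$-approximate median in the optimal number of rounds for $\beta\le\varepsilon/14$, and named the \emph{mode} as the main open aggregation problem.

We prove that no such result holds for the mode. Let $\varepsilon=n^{-a}$ for a small constant $a>0$. If $\beta\ge\varepsilon^{4/3-\eta}$ for a constant $\eta>0$, then every pull algorithm with $O(\log n)$-bit messages needs $n^{\Omega(1)}$ rounds to find a value whose frequency is within $\varepsilon$ of the largest. The bound allows identifiers, private randomness, unlimited memory and arbitrary encodings. In contrast, $O(\log^2\frac1\varepsilon)$ rounds suffice when $\beta$ is a small multiple of $\varepsilon^2$.

The proof rests on a limitation of all fast pull algorithms with short messages: they can amplify only a bounded number of statistics of the input without passing through rare events, which the adversary can erase. The same limitation rules out fast robust estimation of the number of distinct values.
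\end{abstract}

\section{Introduction}

In a gossip algorithm, each of $n$ nodes talks to one random partner per round and exchanges a short message. This suffices to compute sums, averages and quantiles in $O(\log n)$ rounds \cite{KDG03,HMS18}, and the most frequent value, the \emph{mode}, in $O(\log^2 n)$ rounds \cite{BFGK16,EFK16,GP16}.

Haeupler, Kaufmann, Ravi and Schaller \cite{HKRS26} asked how much of this survives a \emph{$\beta$-strong adversary}, which rewrites the messages of $\beta n$ nodes of its choice in every round. Such an adversary can misreport a $\beta$ fraction of the inputs, so an error of order $\beta$ is unavoidable. They showed that for the median this error is achieved essentially as fast as without faults. They also gave fast algorithms for quantiles and means under stronger assumptions on $\beta$, and singled out the mode as the main aggregation task left open.

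As a statistic, the mode is as robust as the median. If the most frequent value leads by an $\varepsilon$ fraction of the nodes and $\beta\le\varepsilon/10$, then any node can find it by sampling for $O(\varepsilon^{-2}\log n)$ rounds. The question is whether the exponential speedup of gossip over sampling can be kept. The known fast algorithms wait for two holders of the same value to meet, and then spread the result. For a value of frequency $\varepsilon$, only about $\varepsilon^2n$ nodes witness such a meeting, and an adversary with $\beta\gg\varepsilon^2$ can silence all of them. One might hope to avoid this bottleneck by hashing, sketching or error-correcting codes.

We show that a bottleneck of this kind is present in every pull algorithm. Once $\beta$ is polynomially larger than $\varepsilon^{4/3}$, the mode requires polynomially many rounds. At that point the lead of the mode still exceeds the strength of the adversary by a polynomial factor. The lower bounds previously known in this model are at most logarithmic in $n$.

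\textbf{Paper Organization.} Section~\ref{sec:results} states the results. Section~\ref{sec:model} defines the model and gives our algorithm, and section~\ref{sec:related} discusses earlier work. Sections~\ref{sec:upper} and~\ref{sec:lower} sketch the proofs of the upper and the lower bounds. The appendix lists the tools we use and then proves all results in full.

\section{Results}\label{sec:results}

The \emph{frequency} of a value is the fraction of nodes that have it as their input. A value is an \emph{$\varepsilon$-approximate mode} if its frequency is within $\varepsilon$ of the largest one. The \emph{lead} of an input is the difference between its two largest frequencies. As in \cite{HKRS26}, an algorithm has \emph{correctness level $\gamma$} if at most $\gamma n$ nodes give a wrong output, and \emph{with high probability (w.h.p.)} means with probability $1-n^{-\Omega(1)}$.

Our main result is the following lower bound.

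\begin{restatable}{theorem}{thmlower}\label{thm:lower}
For every $\eta>0$ there is $c>0$ such that the following holds. Let $n^{-1/25}\le\beta\le c$, and consider a pull algorithm with $b$-bit messages and $T$ rounds, where
\[
b\le\beta^{-c},\qquad T\le\beta^{-c/\lambda},\qquad \lambda:=\log_2\Big(2+\frac{b}{\log_2(1/\beta)}\Big).
\]
Then there are an input with lead greater than $\beta^{3/4+\eta}$ and a $\beta$-strong adversary such that, with probability at least $1-\beta^c$, at most $\beta^cn$ nodes output the mode. The adversary replaces the messages of at most $\beta n$ nodes over the whole execution.
\end{restatable}

If $\beta$ is polynomially small, then $\lambda=O(1)$ for logarithmic messages and $\lambda=O(\log\log n)$ for polylogarithmic ones. This gives the form of the result quoted in the abstract.

\begin{corollary}\label{cor:lower}
Fix $0<a\le0.03$, $\eta>0$ and $\gamma<1$. Let $\varepsilon=n^{-a}$ and $\beta\ge\varepsilon^{4/3-\eta}$. Every pull algorithm that solves the $\varepsilon$-approximate mode problem against a $\beta$-strong adversary with correctness level $\gamma$ w.h.p.\ needs $n^{\Omega(1)}$ rounds if its messages have $O(\log n)$ bits. It needs $n^{\Omega(1/\log\log n)}$ rounds if they have $\mathrm{polylog}(n)$ bits.
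\end{corollary}

Next, we show that a weaker adversary can be tolerated at polylogarithmic cost, for any number of distinct values. The algorithm is known from the fault-free setting, and our contribution here is its analysis under corruptions.

\begin{restatable}{theorem}{thmupper}\label{thm:upper}
There is $c>0$ such that the following holds for $\varepsilon\le1/2$ and $\delta:=\beta+\frac{\log n}{\sqrt n}\le c\varepsilon^2$. A pull algorithm with $O(\log n)$-bit messages solves the $\varepsilon$-approximate mode problem against a $\beta$-strong adversary with correctness level $\varepsilon+O(\delta/\varepsilon^2)$ w.h.p.\ in $O(\log^2\frac1\varepsilon)$ rounds. If the lead is greater than $\varepsilon$, then any correctness level $\gamma$ is reached w.h.p.\ in $O\big(1+\log\log\frac1\gamma+\frac{\log(1/\gamma)}{\log(1/\beta)}\big)$ further rounds.
\end{restatable}

Thus, for $\varepsilon=n^{-a}$, the round complexity of the mode is polylogarithmic when $\beta\le c\varepsilon^2/2$ and is $n^{\Theta(1)}$ when $\varepsilon^{4/3-\eta}\le\beta\le\varepsilon/10$. Put differently, the smallest lead that fast algorithms can detect lies between $\beta^{3/4+o(1)}$ and $O(\beta^{1/2})$. We do not determine the exact exponent.

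Finally, our method applies to other tasks. Without faults, a single observed repetition shows that the inputs are not all distinct. Under corruptions, even very heavy repetition cannot be detected quickly.

\begin{restatable}{theorem}{thmdistinct}\label{thm:distinct}
There is $c>0$ such that no pull algorithm with parameters as in Theorem~\ref{thm:lower} distinguishes inputs with $n$ distinct values from inputs with at most $\lceil\beta^{-25}\rceil$ distinct values. More precisely, for some input of one of the two kinds and some $\beta$-strong adversary, more than $n/3$ nodes give the wrong answer with probability at least $1/5$.
\end{restatable}

For $\beta=n^{-a}$ with $a<1/25$, it therefore takes $n^{\Omega(1)}$ rounds of $O(\log n)$-bit messages to tell $n^{25a}$ distinct values from $n$. The same instances show that the entropy of the input cannot be estimated quickly to within $o(\log n)$.

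\section{Model Definition and Algorithm Overview}\label{sec:model}

The nodes have identifiers $1,\dots,n$ and inputs that are polynomially bounded in $n$. In each synchronous round of a \emph{pull algorithm}, every node prepares one message, using its whole history and private coins. It then receives the prepared message of a uniformly random node, possibly itself. A message begins with the identifier of its sender, which cannot be forged. The length $b$ includes this identifier, so $b\ge\log_2n$. Nodes know all parameters and have unlimited memory and computing power. All algorithms of \cite{HKRS26} are of this form.

A $\beta$-strong adversary sees all states and prepared messages, but not the partners of the coming round. It selects at most $\beta n$ nodes, and may change the contents of all messages pulled from them in that round. In Theorem~\ref{thm:upper} it may show different contents to different receivers. Our lower bounds do not use this power.

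Algorithm~\ref{alg:mode} is the algorithm behind Theorem~\ref{thm:upper}. Each phase squares the shares of all values in one round and then scales them back up by rumor spreading. The symbol $\bot$ marks an undecided node, and $C_1$ is a large constant.

\begin{algorithm}[ht]
\caption{Square-and-Spread($v$)}\label{alg:mode}
\DontPrintSemicolon
$r\gets\lceil C_1\log\frac1\varepsilon\rceil$, \quad $x_v\gets$ the input of $v$\;
\For{$i=1$ to $r$}{
  Pull $x_u$ from a random node $u$, and set $x_v\gets\bot$ if $x_u\ne x_v$\;
  \For{$t=1$ to $r$}{
    Pull $x_u$ from a random node $u$, and set $x_v\gets x_u$ if $x_v=\bot$\;
  }
}
Output $x_v$, or the input of $v$ if $x_v=\bot$\;
\end{algorithm}

Besides the exact exponent, two questions remain open. Our lower bounds do not cover push operations or replies that depend on the caller. They also use the adaptivity of the adversary, so they say nothing about a set of faulty nodes that is fixed in advance.

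\section{Related Work}\label{sec:related}

The closest work is \cite{HKRS26}, which builds on the fault-free algorithms of \cite{KDG03,HMS18}. Its lower bounds count how fast information spreads and how many nodes hear only corrupted messages. They hold for messages of any length, and so cannot be polynomial.

Finding the mode by gossip is also known as plurality consensus. Algorithm~\ref{alg:mode} is due, in slightly different forms, to Ghaffari and Parter \cite{GP16}, Berenbrink et al.\ \cite{BFGK16} and Els\"asser et al.\ \cite{EFK16}; see also \cite{BBB22}. Els\"asser et al.\ showed that the two-choices dynamics tolerates an adversary of strength $f_1(f_1-f_2)/8$, where $f_1>f_2$ are the two largest frequencies. This matches the tolerance of Theorem~\ref{thm:upper}, but their bound is $O(f_1^{-1}\log n)$ rounds. Other robust dynamics tolerate up to about $\sqrt n$ corruptions and aim at agreement on some value \cite{DGM11,BCN16}. Polynomial lower bounds for plurality consensus are known for specific or memoryless update rules \cite{BCN17,DGGN26,dRS26}, which algorithms with phases escape. Kuhn, Locher and Schmid \cite{KLS08} and Su and Vu \cite{SV19} study the mode and other frequency statistics in fault-free networks.

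Boczkowski et al.\ \cite{BFKN18} proved polynomial lower bounds for rumor spreading under random noise in the pull model. There the signal of the sources is far below the noise, and two values suffice. In Theorem~\ref{thm:lower} the signal is far above the noise, and the difficulty comes from the number of values.

We borrow several general ideas. Adaptive corruptions are known to cancel the random fluctuations on which protocols rely \cite{BB98}. Hiding a spike in the kernel of a few linear measurements is the usual way to bound Gelfand widths from below \cite{GG84}. The greedy step in Lemma~\ref{lem:absorb} is an energy argument in the style of weak regularity \cite{FK99}. Revealing random choices through many weak signals, as in Lemma~\ref{lem:sample}, is a discrete form of stochastic localization \cite{Eld13}.

\section{Approximate Mode}\label{sec:upper}

We outline the analysis of Algorithm~\ref{alg:mode}. The full proof of Theorem~\ref{thm:upper} is in Appendix~\ref{app:upper}.

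\textbf{Proof Sketch.} Let $f>\varepsilon$ be the largest frequency. Every round changes each share by at most $\delta$ compared with its expected fault-free behavior. The number of decided nodes grows geometrically during the spreading rounds, so the early errors dominate. A phase therefore squares all shares up to a common factor and an error of $O(\delta/(\varepsilon f))$ relative to the largest share. If $\delta\le c\varepsilon^2$, this is below the relative gap $\varepsilon/(2f)$ that separates the mode from the values we must eliminate. The gap then grows geometrically.

\section{Lower Bounds on Round Complexity}\label{sec:lower}

We now describe the proofs of Theorems~\ref{thm:lower} and~\ref{thm:distinct}, which are given in Appendix~\ref{app:lower}. In this outline we ignore factors that are polynomial in $T$ and $b$ or are tiny powers of $1/\beta$.

\textbf{Proof Sketch.} We first replace the network by an ideal node that receives independent messages from prescribed distributions. The adversary pays for the distance between these distributions and those that the ideal node itself sends. Start from uniform inputs on about $k$ values and perturb their frequencies. To first order, the probability of each message changes by a linear function of the perturbation. We represent this function by a vector in $\R^k$. The vector of a new message is the conditional mean of the sum of the vectors of the messages received so far. These vectors can thus grow exponentially, and this is how gossip amplifies small signals.

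The main step, Lemma~\ref{lem:absorb}, stops this growth. After a subspace of dimension $D$ is projected out, the adversary can keep all vectors bounded at cost about $1/D$. The reason is that a sum of independent vectors is much longer than its terms in some direction only if two terms are both large in that direction. Directions that occur often are few, and we project them out. For the other directions such coincidences are rare, and the adversary erases them.

There is an obstacle. An algorithm can pack two values into a message and then, over many rounds, select the pairs that satisfy some relation. No rare event is visible while it does so. The adversary has to erase the relevant pairs when they are formed, which requires looking ahead, and its erasures in turn change what happens later. We break this circle with the minimax theorem. We then control directions on a hierarchy of levels whose sizes grow by repeated squaring, until the last level covers all $2^b$ messages.

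With $D$ slightly below $k$, a spike of height $\varepsilon$ in one frequency can be placed in the remaining subspace. Hiding it costs $\varepsilon/\sqrt k$ to first order and $\varepsilon^2k$ to second order. Both terms equal $\varepsilon^{4/3}$ for $k=\varepsilon^{-2/3}$.

It remains to return to $n$ real nodes. This is not a routine concentration argument, because there may be far more than $n$ possible messages. Instead we reveal the random choices of each round in many tiny steps, and absorb each step by Lemma~\ref{lem:absorb} again. This shows that $n^{1-\Omega(1)}$ corruptions make the real network give the same answer as the ideal node. It also shows that the network cannot tell a distribution from a large sample of it, which yields Theorem~\ref{thm:distinct}.

\appendix

\section{Tools and Bounds}

We use the minimax theorem for bilinear functions on compact convex subsets of finite-dimensional spaces, together with the following three results.

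\begin{lemma}[Hoeffding and Bernstein]\label{lem:conc}
Let $X$ be a sum of independent random variables $X_i$. If $X_i$ ranges over an interval of length $c_i$, then $\Prb[|X-\E X|\ge t]\le2\exp(-2t^2/\sum_ic_i^2)$. If all $|X_i|\le1$ and $X$ has variance at most $V$, then $\Prb[|X-\E X|\ge t]\le2\exp(-t^2/(2V+2t))$.
\end{lemma}

\begin{lemma}[Uniform convexity, see \cite{BCL94}]\label{lem:convex}
For $1<p\le2$ and $x,y\in\R^d$,
\[
\Big\|\frac{x+y}2\Big\|_p^2\le\frac{\|x\|_p^2+\|y\|_p^2}2-\frac{p-1}4\|x-y\|_p^2 .
\]
\end{lemma}

\begin{lemma}[{\cite[Theorem 1]{HKRS26}} with accuracy $1/5$]\label{lem:median}
For $\beta\le1/70$, a pull algorithm with $O(\log n)$-bit messages computes a value of rank between $0.3n$ and $0.7n$ against a $\beta$-strong adversary with correctness level $\gamma$ w.h.p.\ in $O\big(1+\log\log\frac1\gamma+\frac{\log(1/\gamma)}{\log(1/\beta)}\big)$ rounds.
\end{lemma}

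\section{Approximate Mode}\label{app:upper}

\thmupper*

\begin{proof}
Let $f$ be the largest frequency. If $f\le\varepsilon$, every output is correct, so assume $f>\varepsilon$. Call a value \emph{good} if its frequency exceeds $f-\varepsilon/2$, and \emph{bad} otherwise. This includes values invented by the adversary. There are at most $2/f$ good values.

For a set $X$ of values, let $s(X)$ be the fraction of nodes that currently hold a value in $X$, and let $d$ be the fraction of decided nodes. W.h.p., the new share $s'(X)$ after each round satisfies
\begin{equation}\label{eq:step}
s'(X)=\sum_{x\in X}s(x)^2\pm\delta\quad\text{(squaring round)},\qquad s'(X)=(2-d)s(X)\pm\delta\quad\text{(spreading round)}
\end{equation}
whenever $X$ is a singleton, the set of bad values, or the set of all values. Indeed, the main terms are the expectations without corruptions. By Lemma~\ref{lem:conc} and a union bound, the uncorrupted outcome is within $\frac{\log n}{2\sqrt n}$ of them, and at most a $\beta+\frac{\log n}{2\sqrt n}$ fraction of the nodes pull from a corrupted node. We assume \eqref{eq:step} from now on.

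At the start of a phase, let $q$ be the largest share of a good value, $\rho q$ the largest share of a bad value, and $Iq$ the total share of the bad values. With $g:=\varepsilon/(2f)$, we maintain
\[
d>1/2,\qquad\rho\le1-g,\qquad I\le1/f .
\]
This holds initially. It implies $1/2<3q/f$, and so $q>f/6$.

Consider one phase. Let $s_t$ and $d_t$ be the shares after its squaring round and $t$ spreading rounds, and put $F_t:=\prod_{j<t}(2-d_j)$. By \eqref{eq:step},
\[
s_t(X)/F_t=\sum_{x\in X}s(x)^2\pm\delta\Big(1+\sum_{j=1}^t1/F_j\Big).
\]
Let $t^*$ be the first $t$ with $d_t>1/2$. For $t\le t^*$ we have $F_t\ge(3/2)^t$, so the error is at most $3\delta$. The largest share is then at least $(3/2)^t(q^2-3\delta)\ge(3/2)^t\varepsilon^2/72$. Hence $t^*\le r/2$ if $C_1$ is large. Moreover $1/2<d_{t^*}\le F_{t^*}(q+3\delta)\le2qF_{t^*}$, so $1/F_j\le4q$ for $j\ge t^*$. Since $r=O(1/\varepsilon)$, the error at the end of the phase is at most
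\[
\delta(3+4rq)\le\theta q^2,\qquad\text{where }\theta:=\frac{C_2\delta}{\varepsilon f}
\]
and $C_2$ depends only on $C_1$. For small $c$ we have $\theta\le g/100$. The new parameters satisfy
\[
\rho'\le\frac{\rho^2+\theta}{1-\theta}\le\rho^2+3\theta,\qquad I'\le\frac{\rho I+\theta}{1-\theta}.
\]
This gives $1-\rho'\ge\min\{1.2(1-\rho),3/4\}$ and $I'\le1/f$. Spreading never decreases $d$, so the invariant is preserved.

After $O(\log\frac1\varepsilon)$ phases we have $\rho\le1/4$, and from then on $I'\le I/2+2\theta$. At the end, the bad values thus have total share at most $\varepsilon/20+4\theta$. In each of the last $\lfloor r/2\rfloor$ rounds, $1-d'\le(1-d)^2+\delta\le(1-d)/2+\delta$. So at most an $\varepsilon/20+2\delta$ fraction of the nodes ends undecided. This proves the first claim.

If the lead exceeds $\varepsilon$, the mode is the only good value. For small $c$, more than $3n/4$ nodes now hold it, so it occupies all ranks between $0.3n$ and $0.7n$. Lemma~\ref{lem:median} gives the second claim.
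\end{proof}

\section{Lower Bounds on Round Complexity}\label{app:lower}

Fix a pull algorithm with $T\ge1$ rounds and $b$-bit messages. We call it \emph{$Q$-small} if $b\le Q$ and there is an integer $L\ge1$ with
\[
Q^{2^L}\ge2^b\qquad\text{and}\qquad8(5T^2)^L\le Q .
\]
In particular $Q\ge40T^2$. The property is preserved when $Q$ increases or $T$ decreases. We write $X\lesssim Y$ if $X\le Q^CY$ for an absolute constant $C$.

\subsection{The ideal node}

Fix a set $H$ of outputs, which the adversary wants the nodes to avoid. The \emph{state} of a node at time $\tau$ consists of its identifier, its input, the messages it has prepared and received in rounds $1,\dots,\tau$, and the message it has prepared for round $\tau+1$. At time $T$, this last entry is the bit that tells whether its output lies in $H$. We may describe the algorithm by the conditional law of the next prepared message, given the state and the message just received. We only consider laws of states and of messages under which the identifier, denoted by $\id$, is uniform on $[n]$.

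A \emph{plan} at time $\tau$ is a sequence $\pi=(\pi_{\tau+1},\dots,\pi_T)$ of laws of messages. The \emph{ideal node} starts in a state with law $\sigma$ and runs the algorithm, receiving independent messages with laws $\pi_t$. Let $\mu_t$ be the law of the message it prepares for round $t$. Define
\[
\cost(\sigma,\pi):=\sum_{t=\tau+1}^T\TV(\mu_t,\pi_t)+\beta\,\Prb[\text{output}\in H],\qquad J_\tau(\sigma):=\min_\pi\cost(\sigma,\pi).
\]
The \emph{honest plan} takes $\pi_t=\mu_t$ for all $t$ and shows that $J_\tau\le\beta$. Using one plan for two starting laws gives
\begin{equation}\label{eq:lip}
|J_\tau(\sigma)-J_\tau(\sigma')|\le(T+1)\,\TV(\sigma,\sigma').
\end{equation}

For the next two lemmas, fix $\sigma$ and $\pi$, number the remaining rounds $1,\dots,T$, and drop the index of $J$. Let $Y_0$ be a finite random variable that determines the starting state and may carry further information. Let $Y_1,\dots,Y_T$ be the received messages, so that $Y_0,\dots,Y_T$ are independent. Let $M_t^\circ$ be the prepared message. Using fresh coins, we modify $M_t^\circ$ into a message $M_t$ with law $\pi_t$ and the same identifier, such that $\Prb[M_t\ne M_t^\circ]=\TV(\mu_t,\pi_t)$. This is possible by coupling the two laws separately for each identifier. Then $\cost(\sigma,\pi)=\E\varphi$, where
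\[
\varphi:=\sum_t\mathbf 1[M_t\ne M_t^\circ]+\beta\,\mathbf 1[\text{output}\in H]\in[0,T+1].
\]

A real- or vector-valued map $v_s$ on the support of $Y_s$ is \emph{centered} if $\E[v_s(Y_s)\mid\id(Y_s)]=0$. Given maps $v_0,\dots,v_{t-1}$, we define their \emph{response}
\[
\bar v_t(y):=\E\Big[\sum_{s<t}v_s(Y_s)\;\Big|\;M_t=y\Big].
\]
It is a map on the support of $Y_t$, since $M_t$ and $Y_t$ have the same law. The response of centered maps is centered, because $\id(M_t)=\id(Y_0)$ is independent of $Y_1,\dots,Y_T$.

Our first lemma bounds the cost of a small change of the starting law.

\begin{lemma}\label{lem:perturb}
Let $g_0,\dots,g_T$ be centered real maps with $|g_s|\le1/(T+1)$, and let $z:=\sum_s\E|g_s(Y_s)|$. Let $\sigma'$ be the law of the starting state when the law of $Y_0$ is multiplied by $1+g_0$. Then
\[
J(\sigma')\le\cost(\sigma,\pi)+\E\Big[\varphi\sum_sg_s(Y_s)\Big]+\sum_{t=1}^T\E|g_t(Y_t)-\bar g_t(Y_t)|+(2T+1)z^2 .
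\]
\end{lemma}

\begin{proof}
Multiply the underlying probability measure by $\prod_s(1+g_s(Y_s))$. Under the new measure, the $Y_s$ are still independent, and the ideal node starts from $\sigma'$ and follows the plan $\pi_t':=(1+g_t)\pi_t$. By independence and $z\le1$,
\[
\E\Big|\prod_s(1+g_s(Y_s))-1-\sum_sg_s(Y_s)\Big|\le e^z-1-z\le z^2,
\]
and the same holds with $s$ restricted to $s<t$. So the new mean of $\varphi$ is at most $\E\varphi+\E[\varphi\sum_sg_s(Y_s)]+(T+1)z^2$. The new law of $M_t$ has density $\E[\prod_{s<t}(1+g_s(Y_s))\mid M_t]$ with respect to $\pi_t$. Its distance from $\pi_t'$ is therefore at most $\E|g_t(Y_t)-\bar g_t(Y_t)|+z^2$. By the triangle inequality, $\cost(\sigma',\pi')$ is at most the new mean of $\varphi$ plus the sum of these distances.
\end{proof}

\subsection{Absorbing a family of perturbations}

The next lemma is the core of the proof. It treats many perturbations at once, as the coordinates of a vector.

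\begin{lemma}\label{lem:absorb}
Let $\|\cdot\|$ be the $\ell_p$ norm on $\R^d$, where $p\in\{3/2,2\}$. Suppose that the algorithm is $Q$-small and $1\le D\le2^Q$. Let $\mathcal C$ be a compact convex set of centered maps $v_0$ with values in $\R^d$ of norm at most $5$. Suppose that for every set of at most $Q^2D$ vectors, some map in $\mathcal C$ has all its values orthogonal to them. Then there are $v_0\in\mathcal C$ and centered maps $v_1,\dots,v_T$ with values of norm at most $Q$ such that
\[
\sum_{t=1}^T\E\|v_t(Y_t)-\bar v_t(Y_t)\|\le\zeta:=Q^{15}/D .
\]
\end{lemma}

\begin{proof}
For $0\le j\le L$, put $a_j:=(5T^2)^j$ and $N_j:=DQ^{2^j}$. Put $A:=2a_L\le Q/4$. Note that $N_{j+1}=N_j^2/D$ and $N_L\ge2^b$. A \emph{direction} is a vector of dual norm at most $1$.

\medskip\noindent\emph{Step 1: duality.} For maps $W_1,\dots,W_T$ from messages to directions, let
\[
\mathcal L(v,W):=\sum_{t=1}^T\E\Big\langle W_t(M_t),\ \sum_{s<t}v_s(Y_s)-v_t(M_t)\Big\rangle .
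\]
The sum in the lemma equals $\max_W\mathcal L(v,W)$. By the minimax theorem, it suffices to fix $W$ and to find $v_0\in\mathcal C$ and centered $v_1,\dots,v_T$ of norm at most $4A$ with $\mathcal L(v,W)\le\zeta$. Define the linear functionals
\[
\ell_t(v_0,\dots,v_t):=\sum_{r>t}\E\Big\langle W_r(M_r),\sum_{s\le t}v_s(Y_s)\Big\rangle,\qquad
\chi_t(v_t):=\E\Big\langle W_t(Y_t)-\sum_{r>t}W_r(M_r),\ v_t(Y_t)\Big\rangle .
\]
Then $\ell_T=0$ and $\mathcal L(v,W)=\ell_0(v_0)-\sum_{t\ge1}\chi_t(v_t)$. Moreover, for $t\ge1$,
\begin{equation}\label{eq:telescope}
\ell_{t-1}(v_0,\dots,v_{t-1})=\ell_t(v_0,\dots,v_t)+\chi_t(v_t)+\E\ip{W_t(Y_t)}{\bar v_t(Y_t)-v_t(Y_t)} .
\end{equation}
Let $\Gamma_t\ge0$ be the maximum of $\chi_t$ over centered maps of norm at most $A$, and let $\Gamma:=\sum_t\Gamma_t$. Taking each $v_t$ to be four times a maximizer, we see that it suffices to find $v_0\in\mathcal C$ with
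\begin{equation}\label{eq:goal}
\ell_0(v_0)\le4\Gamma+\zeta .
\end{equation}

\medskip\noindent\emph{Step 2: guards.} A \emph{guard} is a sequence $S=(S_0,\dots,S_{L-1})$ of finite sets of directions. We also let $S_L$ be the set of all directions. Let $\mathcal K_t(S)$ be the set of tuples $(v_0,\dots,v_t)$ of centered maps such that, for all $s\le t$ and all $y$,
\[
\ip u{v_s(y)}=0\quad(u\in S_0),\qquad|\ip u{v_s(y)}|\le(1+t/T)\,a_j\quad(u\in S_j,\ 1\le j\le L).
\]
This set is compact and convex, it contains $0$, and its maps have norm at most $A$. Put $\Phi_t(S):=\max_{\mathcal K_t(S)}\ell_t$ and $\Phi(S):=\max_t\Phi_t(S)\le T^2A\le Q^2$.

\begin{claim}\label{claim:halve}
If $|S_j|\le(Q-1)N_j$ for all $j<L$ and $\Phi(S)>4\Gamma+\zeta$, then there is a guard $S'$ with $|S_j'|\le|S_j|+N_j$ for all $j<L$ and $\Phi(S')\le\Phi(S)/2$.
\end{claim}

Start from the empty guard. After at most $\log_2D\le Q$ applications of the claim, we reach a guard with $\Phi(S)\le4\Gamma+\zeta$ and $|S_0|\le QN_0=Q^2D$. Choose $v_0\in\mathcal C$ orthogonal to $S_0$. It lies in $\mathcal K_0(S)$, since its norm is at most $5\le a_1$. This gives \eqref{eq:goal}. It remains to prove the claim.

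\medskip\noindent\emph{Step 3: guarding the frequent directions.} Write $\Phi:=\Phi(S)$ and $\nu:=\Phi/(4T^2A^2)$. For $t<T$ and a guard $S'$ containing $S$, let
\[
\Psi_t(S'):=\max_{v\in\mathcal K_t(S')}\Big(\ell_t(v)-\nu\sum_{s\le t}\E\|v_s(Y_s)\|^2\Big).
\]
Then $0\le\Psi_t(S')\le\Phi$ and $\Phi_t(S')\le\Psi_t(S')+\Phi/(4T)$. Start with $S'=S$. As long as adding one direction to some $S_j'$ with $j<L$ lowers $\sum_{t<T}\Psi_t(S')$ by more than $T\Phi/N_j$, add it. At most $N_j$ directions are added to $S_j'$. Let $S'$ be the final guard.

Let $v$ be a maximizer for $\Psi_t(S')$. We show that for every direction $u$ and every $j<L$,
\begin{equation}\label{eq:tail}
\sum_{s\le t}\Prb\big[\,|\ip u{v_s(Y_s)}|>3a_j\big]\le Q^4/N_j .
\end{equation}
Let $v'$ be a maximizer after $u$ is added to $S_j'$. Adding $u$ increases no $\Psi_{t'}$, so the value of $v'$ is at least $\Psi_t(S')-T\Phi/N_j$. The midpoint of $v$ and $v'$ lies in $\mathcal K_t(S')$, so its value is at most $\Psi_t(S')$. Lemma~\ref{lem:convex} now gives
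\[
\sum_{s\le t}\E\|v_s(Y_s)-v_s'(Y_s)\|^2\le\frac4\nu\cdot\frac{T\Phi}{N_j}=\frac{16T^3A^2}{N_j}\le\frac{Q^4}{N_j}.
\]
We have $|\ip u{v_s'}|\le2a_j$ everywhere, so $|\ip u{v_s}|>3a_j$ implies $\|v_s-v_s'\|>1$. Markov's inequality gives \eqref{eq:tail}.

\medskip\noindent\emph{Step 4: erasing coincidences.} Let $1\le t\le T$, and let $(v_0,\dots,v_{t-1})$ be a maximizer for $\Psi_{t-1}(S')$. We extend it to a member of $\mathcal K_t(S')$ by a map $v_t$ that is close to $\bar v_t$. Note that $\|\sum_{s<t}v_s(Y_s)\|\le TA$.

For each message $y$, choose a direction $u_y$ with $\ip{u_y}{\bar v_t(y)}=\|\bar v_t(y)\|$. Let $U_j:=S_j'$ for $1\le j<L$, and let $U_L$ be the set of all $u_y$. Then $|U_j|\le QN_j$ for $1\le j\le L$. Let $B$ be the event that, for some $j\ge1$ and $u\in U_j$, at least two indices $s<t$ satisfy $|\ip u{v_s(Y_s)}|>3a_{j-1}$. The $Y_s$ are independent, so \eqref{eq:tail} yields
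\[
\Prb[B]\le\sum_{j=1}^LQN_j\Big(\frac{Q^4}{N_{j-1}}\Big)^2=\frac{LQ^9}D\le\frac{Q^{10}}D .
\]
Call a message $y$ \emph{bad} if $\Prb[B\mid M_t=y]>1/(TA)$. Outside $B$, at most one term is large in each direction of $U_j$, and this term obeys the constraints of $\mathcal K_{t-1}(S')$. So if $y$ is not bad and $u\in U_j$, then
\begin{equation}\label{eq:merge}
|\ip u{\bar v_t(y)}|\le\Big(1+\frac{t-1}T\Big)a_j+3Ta_{j-1}+1\le\Big(1+\frac tT\Big)a_j-1 .
\end{equation}
With $u=u_y$, this also bounds $\|\bar v_t(y)\|$.

Call an identifier $i$ \emph{bad} if $\Prb[M_t\text{ is bad}\mid\id(M_t)=i]>1/(TA)$. A message is \emph{erased} if it is bad or has a bad identifier. By Markov's inequality, applied twice, $M_t$ is erased with probability at most $2(TA)^2\Prb[B]$. Let $w$ equal $\bar v_t$ on erased messages and $0$ elsewhere, and put
\[
v_t:=\bar v_t-w+\E[w\mid\id].
\]
This map is centered and orthogonal to $S_0'$. It vanishes on messages with a bad identifier, because $\bar v_t$ is centered. For the other identifiers, $\|\E[w\mid\id]\|\le1$. Together with \eqref{eq:merge}, this shows that $(v_0,\dots,v_t)\in\mathcal K_t(S')$. Finally,
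\[
\E\|v_t(Y_t)-\bar v_t(Y_t)\|\le2\,\E\|w(Y_t)\|\le4(TA)^3Q^{10}/D\le\zeta/(4T).
\]

\medskip\noindent\emph{Step 5: summing over the rounds.} Inserting this tuple into \eqref{eq:telescope} gives
\[
\Phi_{t-1}(S')\le\ell_{t-1}(v_0,\dots,v_{t-1})+\frac\Phi{4T}\le\Phi_t(S')+\Gamma_t+\frac\zeta{4T}+\frac\Phi{4T}.
\]
Since $\Phi_T(S')=0$, we obtain $\Phi(S')\le\Gamma+\zeta/4+\Phi/4\le\Phi/2$. This proves Claim~\ref{claim:halve} and the lemma.
\end{proof}

\subsection{From the ideal node to a finite network}

We now show that replacing a law by a large independent sample hardly increases $J$, even when the sample is far from that law in total variation.

\begin{lemma}\label{lem:sample}
There is an absolute constant $\kappa>0$ such that the following holds for all sufficiently large $m$. Suppose that the algorithm is $m^\kappa$-small. Let $\omega_1,\dots,\omega_m$ be independent random strings of at most $5m^\kappa$ bits. Let $\sigma_{i,\omega}$ be laws of states at time $\tau$ such that the law of the identifier does not depend on $\omega$ and is uniform on average over $i$. Then
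\[
\E\,J_\tau\Big(\frac1m\sum_i\sigma_{i,\omega_i}\Big)\le J_\tau\Big(\frac1m\sum_i\E\,\sigma_{i,\omega_i}\Big)+m^{-1/20}.
\]
\end{lemma}

\begin{proof}
We may assume $\tau<T$, since $J_T$ is linear. Put $Q:=m^\kappa$, $\alpha:=Q^{-3}$ and $K:=\lceil\sqrt m\rceil$. Split $[m]$ into $K$ \emph{batches} of size at most $K$.

We reveal the strings gradually. For each bit position we perform $\lceil KQ^7\rceil$ steps. Let $\psi(\omega)\in\{\pm1\}$ denote the bit in that position. In a step, we pick a uniformly random batch $B$. For each $i\in B$ we observe an independent signal $o_i\in\{\pm1\}$ that equals $\psi(\omega_i)$ with probability $(1+\alpha)/2$. Given all observations so far, the strings remain independent. Let $q_i$ be the conditional law of $\omega_i$, and let $\sigma:=\frac1m\sum_i\sum_\omega q_i(\omega)\sigma_{i,\omega}$.

At the start, $\sigma$ is the law on the right-hand side of the lemma. At the end, Bernstein's inequality shows that the majority of the signals recovers any given bit except with probability $2e^{-Q/6}$. A string drawn from $q_i$ has the same joint law with the observations as $\omega_i$. It therefore differs from $\omega_i$ with probability at most $20Qe^{-Q/6}$. By \eqref{eq:lip}, the final value of $\E J(\sigma)$ is within $1/m$ of the left-hand side. The number of steps is $\lesssim m^{1/2}$. So it suffices to show that every step, which turns $\sigma$ into some $\sigma'$, satisfies
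\begin{equation}\label{eq:onestep}
\E J(\sigma')-J(\sigma)\lesssim m^{-5/9},
\end{equation}
conditionally on the past. The total increase is then $\lesssim m^{-1/18}$, which proves the lemma for small $\kappa$.

\medskip\noindent\emph{The perturbation.} Let $\bar\psi_i$ be the mean of $\psi$ under $q_i$. Put $\xi_i:=o_i/(1+\alpha o_i\bar\psi_i)$ for $i\in B$, and $\xi_i:=0$ otherwise. By Bayes' rule, the step multiplies $q_i(\omega)$ by $1+\alpha\xi_i(\psi(\omega)-\bar\psi_i)$. Given $B$, the $\xi_i$ are independent, have mean zero, and satisfy $|\xi_i|\le2$.

Take an optimal plan for $\sigma$. Let $Y_0$ consist of a uniform index $i$, a string $\omega\sim q_i$, and a state drawn from $\sigma_{i,\omega}$. Then $\sigma'$ arises by multiplying the law of $Y_0$ by $1+\alpha\ip\xi{w(Y_0)}$, where $w(Y_0):=(\psi(\omega)-\bar\psi_i)e_i\in\R^m$.

\medskip\noindent\emph{Applying Lemma~\ref{lem:absorb}.} We use the $\ell_{3/2}$ norm and $D:=m^{2/9}$. Let $\mathcal C$ consist of the maps $(\psi(\omega)-\bar\psi_i)x_i$, where $x_1,\dots,x_m\in\R^m$ satisfy
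\[
\|x_i\|\le2,\qquad\frac1m\sum_i\|x_i-e_i\|\le Qm^{-2/9}.
\]
These maps are centered, since $\omega$ is independent of the identifier given $i$. Given at most $Q^2D$ vectors, let $P$ be the orthogonal projection onto their span. Put $x_i:=e_i-Pe_i$ if $\|Pe_i\|\le1$, and $x_i:=0$ otherwise. Then $x_i$ is orthogonal to the given vectors, $\|x_i-e_i\|\le\|Pe_i\|$, and
\[
\frac1m\sum_i\|Pe_i\|\le m^{1/6}\Big(\frac1m\sum_i\|Pe_i\|_2^2\Big)^{1/2}\le m^{1/6}\sqrt{Q^2D/m}=Qm^{-2/9}.
\]
So the lemma applies. It gives maps $v_0,v_1,\dots$ of norm at most $Q$, independent of $B$ and $\xi$, with
\begin{equation}\label{eq:defect}
\E\|v_0-w\|+\sum_t\E\|v_t-\bar v_t\|\lesssim m^{-2/9}.
\end{equation}

For $x\in\R^m$, let $|x|_B$ be the Euclidean norm of its restriction to $B$. This is at most the $\ell_{3/2}$ norm of the restriction. With the power mean inequality, we get
\begin{equation}\label{eq:batch}
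\E_B|x|_B\le K^{-2/3}\|x\|\le m^{-1/3}\|x\|,\qquad\E\big[\ip\xi x^2\mid B\big]\le4|x|_B^2 .
\end{equation}
Put $Z_B:=\sum_s\E|v_s(Y_s)|_B$, and call $B$ \emph{heavy} if $Z_B>m^{-5/18}$.

\medskip\noindent\emph{Heavy batches.} By \eqref{eq:batch}, $\E_BZ_B\lesssim m^{-1/3}$, so $B$ is heavy with probability $\lesssim m^{-1/18}$. We always have $\TV(\sigma,\sigma')\le|B|/m\le2m^{-1/2}$. By \eqref{eq:lip}, heavy batches contribute $\lesssim m^{-5/9}$ to \eqref{eq:onestep}.

\medskip\noindent\emph{Other batches.} Put $g_s:=\alpha\ip\xi{v_s}$. Apply Hoeffding's inequality to $\ip\xi x$, for the $m$ vectors $x_i$ that define $v_0$ and the at most $T2^b$ values of $v_1,v_2,\dots$. All of them have Euclidean norm at most $Q$. Hence, except with probability $2(m+T2^Q)e^{-Q^2/32}\le m^{-10}$, we have $|g_s|\le\alpha Q^2\le1/(T+1)$ everywhere. In that case Lemma~\ref{lem:perturb} and \eqref{eq:lip} give
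\[
J(\sigma')-J(\sigma)-\E\Big[\varphi\sum_sg_s(Y_s)\Big]\le(T+1)\,\E|\ip\xi{v_0-w}|+\sum_t\E|\ip\xi{v_t-\bar v_t}|+(2T+1)z^2,
\]
where the expectations are taken for fixed $\xi$. In the exceptional case the left-hand side is at most $m^2$, which contributes at most $m^{-8}$.

Now we average over $\xi$ and $B$. The term containing $\varphi$ is linear in $\xi$, so it has mean zero for each $B$. By \eqref{eq:defect} and \eqref{eq:batch}, the first two terms on the right contribute $\lesssim m^{-1/3-2/9}=m^{-5/9}$. By Minkowski's inequality and \eqref{eq:batch}, $\E[z^2\mid B]\le4Z_B^2\le4m^{-5/9}$ when $B$ is not heavy. This proves \eqref{eq:onestep}.
\end{proof}

We can now turn plans into real adversaries. For the moment we impose no budget on them.

\begin{lemma}\label{lem:simulate}
Suppose that $n$ is sufficiently large and the algorithm is $n^\kappa$-small. Let the nodes draw their inputs independently, from possibly different laws on strings of at most $4b$ bits. Let $\sigma$ be the resulting law of the state of a uniformly random node at time $0$. Then there is an adversary such that
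\[
\E[X/n+\beta Z]\le J_0(\sigma)+(2T+1)\,n^{-1/20},
\]
where $X$ is the total number of prepared messages it replaces and $Z$ is the fraction of nodes whose output lies in $H$.
\end{lemma}

\begin{proof}
Let $\hat\sigma_t$ be the empirical law of the $n$ states at time $t$. Apply Lemma~\ref{lem:sample} with $m=n$, where $\omega_i$ is the input and first message of node $i$ and $\sigma_{i,\omega}$ is a point mass. This gives $\E J_0(\hat\sigma_0)\le J_0(\sigma)+n^{-1/20}$.

Before round $t$, the adversary computes an optimal plan for $\hat\sigma_{t-1}$. Let $\pi_t$ be its first law, and let $\sigma^+$ be the law of the state of the ideal node after this round. Then
\[
\TV(\mu_t,\pi_t)+J_t(\sigma^+)\le J_{t-1}(\hat\sigma_{t-1}).
\]
For each node $j$, the adversary independently draws a message $\omega_j$ from $\pi_t$ conditioned on $\id=j$. If $\omega_j$ differs from the message that $j$ has prepared, it corrupts $j$ and sends $\omega_j$ instead. Since $\mu_t$ is the empirical law of the prepared messages, the expected number of corruptions is $n\,\TV(\mu_t,\pi_t)$.

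Let $\sigma_{j,\omega}$ be the law of the next state of a uniformly random node that receives $\omega$. The mixture $\tilde\sigma:=\frac1n\sum_j\sigma_{j,\omega_j}$ has mean $\sigma^+$. By Lemma~\ref{lem:sample}, $\E J_t(\tilde\sigma)\le J_t(\sigma^+)+n^{-1/20}$. Given the $\omega_j$, the nodes independently pull a message and prepare the next one, and $\hat\sigma_t$ has mean $\tilde\sigma$. Another application of Lemma~\ref{lem:sample}, with these pairs of messages as the strings, gives $\E J_t(\hat\sigma_t)\le J_t(\tilde\sigma)+n^{-1/20}$. The claim follows by summing over $t$, because $J_T(\hat\sigma_T)=\beta Z$.
\end{proof}

To make this adversary $\beta$-strong, we stop it before it would exceed $\beta n$ replacements in total. This does not affect any execution with $X\le\beta n$.

\subsection{The mode}

\thmlower*

\begin{proof}
We may assume $\eta\le1/4$. Let $\kappa'\le\kappa$ be a sufficiently small constant depending on $\eta$, let $c$ be sufficiently small depending on $\kappa'$, and put $Q:=\beta^{-\kappa'}\le n^\kappa$.

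We first check that the algorithm is $Q$-small. The integer $L:=\lceil\lambda+\log_2(1/\kappa')\rceil$ satisfies $Q^{2^L}\ge2^b$ and $L\le C'\lambda$, where $C':=2+\log_2(1/\kappa')$. Since $2^\lambda\le3\beta^{-c}$ and $T^\lambda\le\beta^{-c}$, we have $8(5T^2)^L\le8(27\beta^{-5c})^{C'}\le Q$.

\medskip\noindent\emph{The unperturbed input.} Put
\[
\varepsilon:=\beta^{3/4+\eta},\qquad k:=\lceil\beta^{-1/2}\rceil,\qquad r:=\lceil Q\rceil,\qquad N:=2kr,\qquad\Delta:=5N\varepsilon\lesssim\beta^{1/4+\eta}.
\]
Give the ideal node an input that is uniform on $[N]$ and independent of its identifier, and use the honest plan. Split $[N]$ into $r$ blocks of size $2k$. Some block $H$ contains the output with probability at most $1/r$. For this $H$, the honest plan has cost at most $\beta/r$. Name the elements of $H$ as $y^+$ and $y^-$ for $y\in[k]$.

\medskip\noindent\emph{Planting a mode.} Apply Lemma~\ref{lem:absorb} with the Euclidean norm on $\R^k$ and $D:=k/(100Q^2)$. The set $\mathcal C$ contains one map for each symmetric matrix $\Pi$ with $0\preceq\Pi\preceq I$ and $\operatorname{tr}\Pi\ge0.99k$. This map equals $\pm\Pi e_y$ when the input is $y^\pm$, and $0$ when the input is outside $H$. It is centered. The orthogonality condition holds because we may take $\Pi$ to be the projection onto the orthogonal complement of any $Q^2D=k/100$ vectors. We obtain a matrix $\Pi$ and maps $v_0,\dots,v_T$ of norm at most $Q$ with $\sum_t\E\|v_t-\bar v_t\|\lesssim1/k$.

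At least $0.9k$ indices $x$ have $\Pi_{xx}\ge0.9$. Choose $x$ uniformly among them, and put $g_s:=\varsigma\Delta\ip{e_x}{v_s}$. The sign $\varsigma\in\{\pm1\}$ is chosen so that $\E[\varphi\sum_sg_s(Y_s)]\le0$. We have $|g_s|\le\Delta Q\le1/(T+1)$. Every vector $u$ satisfies $\E_x\ip{e_x}u^2\le2\|u\|^2/k$. Hence, on average over $x$,
\[
\sum_t\E|g_t-\bar g_t|\lesssim\Delta k^{-3/2}\lesssim\beta^{1+\eta},\qquad z^2\lesssim\Delta^2/k\lesssim\beta^{1+2\eta}.
\]
By Lemma~\ref{lem:perturb}, we can fix $x$ such that the perturbed starting law $\sigma'$ satisfies $J_0(\sigma')\le\beta/r+Q^{O(1)}\beta^{1+\eta}$.

Under $\sigma'$, the input is independent of the identifier and has the law
\[
P(y^\pm)=\frac{1\pm\varsigma\Delta\Pi_{xy}}N\quad(y\in[k]),\qquad P(a)=\frac1N\quad(a\notin H).
\]
Since $\Pi^2\preceq\Pi$, we have $\sum_{y\ne x}\Pi_{xy}^2\le\Pi_{xx}(1-\Pi_{xx})\le0.09$. So one of $x^+,x^-$ has probability at least $(1+0.9\Delta)/N$, and every other value has probability at most $(1+0.3\Delta)/N$. The difference is $3\varepsilon$.

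\medskip\noindent\emph{The real network.} Let the $n$ nodes draw their inputs independently from $P$. By Hoeffding's inequality and $n\ge\beta^{-25}$, all frequencies are within $\varepsilon/2$ of $P$ except with probability $2Ne^{-n\varepsilon^2/2}\le r^{-1/2}$. In that case the mode lies in $H$ and the lead exceeds $\varepsilon$. As $n^{-1/20}\le\beta^{5/4}$, Lemma~\ref{lem:simulate} gives an adversary with
\[
\E[X/n+\beta Z]\le\beta/r+Q^{O(1)}\beta^{1+\eta}+(2T+1)\beta^{5/4}\le2\beta/r .
\]
By Markov's inequality, $X\le\beta n$ and $Z\le r^{-1/2}$ hold except with probability $2r^{-1/2}$. By averaging, there is a fixed input with lead greater than $\varepsilon$ and mode in $H$ for which they hold except with probability $3r^{-1/2}$. Since $3r^{-1/2}\le\beta^c$, the theorem follows.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:lower}]
We may assume $\eta<1/3$ and $\beta=\varepsilon^{4/3-\eta}$. Then $\beta\ge n^{-1/25}$ and $\varepsilon=\beta^{3/4+\eta'}$ for a constant $\eta'>0$. On an input with lead greater than $\varepsilon$, only the mode is a correct output. Apply Theorem~\ref{thm:lower} with $\eta'$.
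\end{proof}

\subsection{Distinct values}

\thmdistinct*

\begin{proof}
Put $m:=\lceil\beta^{-25}\rceil\le n$. As in the proof of Theorem~\ref{thm:lower}, the algorithm is $Q$-small for $Q=\beta^{-\kappa'}\le m^\kappa$. Let $\sigma$ be the starting law in which the input is uniform on $[n^3]$ and independent of the identifier. Under the honest plan, one of the answers ``many'' and ``few'' has probability at most $1/2$. Let $H$ consist of this answer, so that $J_0(\sigma)\le\beta/2$. We construct inputs for which $H$ is the correct answer.

If the answer is ``many'', the nodes draw independent uniform inputs from $[n^3]$. These are distinct with probability at least $1-1/n$.

If the answer is ``few'', draw $\omega_1,\dots,\omega_m$ independently and uniformly from $[n^3]$. Couple a uniform index $i\in[m]$ with a uniform identifier $j\in[n]$ by setting $i=\lceil m\theta\rceil$ and $j=\lceil n\theta\rceil$ for a uniform $\theta\in(0,1]$. Let $\sigma_{i,\omega}$ be the starting law with input $\omega$ and with the identifier distributed as $j$ given $i$. By Lemma~\ref{lem:sample}, we can fix the strings so that $\sigma':=\frac1m\sum_i\sigma_{i,\omega_i}$ has $J_0(\sigma')\le\beta/2+\beta^{5/4}$. The law $\sigma'$ arises when each node $j$ independently draws $i$ given $j$ and takes the input $\omega_i$. There are then at most $m$ distinct values.

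In both cases, Lemma~\ref{lem:simulate} gives an adversary with $\E[X/n+\beta Z]\le\beta/2+(2T+2)\beta^{5/4}\le0.51\beta$. With probability at least $0.235$ we thus have $X/n+\beta Z<2\beta/3$, and hence $X\le\beta n$ and $Z<2/3$. By averaging, this holds with probability at least $0.235-1/n\ge1/5$ for some fixed input whose correct answer is in $H$.
\end{proof}

\end{document}
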